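\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Local curvature methods for convergence complexity analysis of Albert and Chib's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convergence guarantees for Albert and Chib's probit regression algorithm with many observations,~$n$, and many covariates,~$p$, have relied on a strong prior or on a special design. We show that neither is needed. For an \emph{arbitrary} design and independent noisy responses, the geometric convergence rate is bounded away from one with high probability, even under a flat prior, as soon as the leverages are below a small multiple of $1/\log(n+p)$. The order of this condition is optimal. For Gaussian designs and weak priors, the rate is bounded away from one if and only if the limit of $p/n$ is below the threshold for existence of the maximum likelihood estimator, and we find the limit of the rate when $p/n \to 0$. These results rest on a bound that requires curvature only on a set of high posterior probability. Such a set is produced, for arbitrary designs, by a counting argument over response vectors.
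\end{abstract}

\section{Introduction}

The data augmentation algorithm of \citet{AC93} (A\&C) is a standard way to fit a Bayesian probit regression. It is also a standard test case for convergence complexity analysis, which asks how the speed of a Monte Carlo Markov chain depends on the sample size,~$n$, and the number of covariates,~$p$. The algorithm is commonly run with a flat or diffuse prior and an unstructured design. This is the situation in which the least is known when $n$ and~$p$ are both large.

Let $K$ be the Markov transition function of the A\&C chain, and $\Pi$ the posterior. The convergence rate, $\rho_*$, is the infimum of those $\rho \in [0,1]$ for which there is a finite function~$M$ with
\begin{equation} \label{eq:rate}
\|K^m(\beta,\cdot) - \Pi\|_{\rm TV} \le M(\beta) \rho^m \,, \quad m \ge 1, \; \beta \in \R^p .
\end{equation}
We set $\rho_* = 1$ if the posterior is improper. The aim is to determine when $\rho_*$ stays away from~$1$ as the data set grows.

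Geometric ergodicity is due to \citet{RH07}, and \citet{QH19} obtained bounds that are stable when only one of $n$ and~$p$ diverges. Using Wasserstein contraction, \citet{QH22} (Q\&H) bounded $\rho_*$ away from~$1$ in three regimes: $n \to \infty$ with $p$ fixed but arbitrary; a prior with strong shrinkage; and a design with $q$ distinct rows, each repeated $r \gg \log q$ times. \citet{LZ24} and \citet{AZ26} then proved mixing time bounds of order $1+\lambda_{\max}(XQ^{-1}X^T)$, up to logarithms, where $X$ is the design matrix and $Q$ is the prior precision. These bounds hold for all responses, and they are nearly tight for the worst ones, which are highly imbalanced \citep[see also][]{JSPD19}. However, they are void for a flat prior, and of order at least~$n$ for a standard normal prior and standardized covariates. Recently, \citet{CRZ26} studied when the probit likelihood is itself strongly log-concave, and bounded its condition number for Gaussian designs. Like the three results of Q\&H, this involves curvature at every $\beta \in \R^p$. Remarks~\ref{rem:twoway} and~\ref{rem:global} show that such curvature is absent in cases that we cover.

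Our results can be summarized as follows.
\begin{enumerate}
\item[$(1)$] Let the design be arbitrary, and let the responses be independent with success probabilities in $[\delta,1-\delta]$. If every leverage is at most $c\delta/\log(n+p)$, then $\rho_* \le 1-c\delta$ with high probability, for the flat prior and for each centered Gaussian prior. Here $c$ is a universal constant, and the logarithm cannot be removed (Theorem~\ref{thm:main}).
\item[$(2)$] For a Gaussian design with $p/n \to \kappa$ and a weak prior, $\rho_*$ is bounded away from~$1$ if and only if $\kappa < \kappa_*$, where $\kappa_*$ is the threshold of \citet{CS20} (Theorem~\ref{thm:gauss}).
\item[$(3)$] If moreover $\kappa = 0$ and the model is correct, then $\rho_*$ has an explicit limit. With no signal, the limit is $1-2/\pi$.
\end{enumerate}
The main contribution is~$(1)$. Its proof neither locates the posterior nor assumes that the probit model is correct. It shows instead that, wherever the posterior lies, the observations that supply curvature there are at least as plentiful as a random half of the sample.

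We do not determine the limit of $\rho_*$ for $0<\kappa<\kappa_*$, nor whether $\log(n+p)$ can be replaced by $\log p$ when $n$ is superpolynomial in~$p$. As in Q\&H, our object is the rate in~\eqref{eq:rate}, rather than the mixing time from a given start. Their random effects chain is not considered.

Section~\ref{sec:local} contains a localized Poincar\'e inequality. Section~\ref{sec:ac} applies it to the A\&C chain and states the main results, whose proofs are in the Appendix. Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm, and $t_\pm = \max\{\pm t,0\}$, applied coordinatewise to vectors. Unless stated otherwise, $c$ and~$C$ are positive universal constants that may change between occurrences.

\section{Curvature Is Needed Only on a Set of High Probability} \label{sec:local}

Let $\nu \propto e^{-U}$ be a probability measure on $\R^p$, with $U$ smooth and convex. We first recall some standard facts. Integration by parts gives $\E_\nu \langle \nabla U(\theta), \theta-\theta_0 \rangle = p$, so by convexity,
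\begin{equation} \label{eq:energy}
\E_\nu U \le U(\theta_0) + p \quad \text{for all } \theta_0 \in \R^p .
\end{equation}
By Borell's lemma, linear functions have exponential tails on the scale of their standard deviation, and $\E_\nu|\theta|^4 \le C(\E_\nu|\theta|^2)^2$. Let $\nu_\cC$ be $\nu$ conditioned on a closed convex set~$\cC$. If $\nabla^2 U \succcurlyeq I$ on~$\cC$, then $\nu_\cC$ satisfies the Poincar\'e, concentration and isoperimetric inequalities of the standard Gaussian measure \citep{BL96}. Finally, the isoperimetric profile of~$\nu$, that is, the infimum $I_\nu(t)$ of the boundary measures of sets of measure~$t$, is concave \citep[Theorem~1.8]{Mil09}.

The next lemma is a variant of the stability results of \citet{Mil09}. The constant~$1$ in front of its first integral is what allows us to compute limits.

\begin{lemma} \label{lem:local}
Suppose that $\cC$ is closed and convex, that $\nu(\cC^c) \le \epsilon \le 1/4$, and that $\nabla^2 U \succcurlyeq \lambda I$ on~$\cC$, where $\lambda>0$. Then, for smooth $f \in L^2(\nu)$,
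\[
\lambda \Var_\nu f \le \int_\cC |\nabla f|^2 \, \df\nu + \frac{C}{\log(1/\epsilon)} \int |\nabla f|^2 \, \df\nu \,.
\]
\end{lemma}

\begin{proof}
By scaling, take $\lambda=1$, and assume $\epsilon>0$. If $\nu(A) = t \in [2\epsilon,1/2]$, then $\nu_\cC(A) \in [t/2,4t/3]$. Gaussian isoperimetry for $\nu_\cC$ thus gives $I_\nu(t) \ge ct\sqrt{\log(1/t)}$. By concavity, $I_\nu(x) \ge cx\sqrt{\log(1/t)}$ for all $x \le t$. The co-area formula, applied to~$g^2$, and Cauchy--Schwarz now yield
\begin{equation} \label{eq:cheeger}
\int g^2 \, \df\nu \le \frac{C}{\log(1/t)} \int |\nabla g|^2 \, \df\nu \quad \text{whenever } \nu(g \ne 0) \le t \,.
\end{equation}
Let $D = \int |\nabla f|^2 \df\nu$. Taking $t=1/2$ and splitting $f$ at a median gives $\Var_\nu f \le CD$. Center $f$ so that $\int_\cC f \,\df\nu = 0$. Then $\int f^2 \df\nu \le CD$, and $\int_\cC f^2 \df\nu \le \int_\cC |\nabla f|^2 \df\nu$. Take $t = \sqrt{\epsilon}$ and $b^2 = CD/t$, so that $\nu(|f|>b) \le t$. By~\eqref{eq:cheeger} with $g = (|f|-b)_+$,
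\[
\int_{\cC^c} f^2 \, \df\nu \le 2b^2\epsilon + 2\int g^2 \, \df\nu \le \frac{CD}{\log(1/\epsilon)} \,. \qedhere
\]
\end{proof}

\section{Albert and Chib's Chain under Weak Priors} \label{sec:ac}

\subsection{Preliminaries}

Let $X$ have rows $x_1^T,\dots,x_n^T$, let $y_i \in \{0,1\}$, and put $s_i = 2y_i-1$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put $\ell = -\log\Phi$. The posterior is $\Pi \propto e^{-U}$, where
\[
U(\beta) = \sum_{i=1}^n \ell(s_i x_i^T\beta) + \frac12 (\beta-v)^T Q (\beta-v) \,, \qquad Q \succcurlyeq 0 \,.
\]
The flat prior is $Q=0$. Let $\Sigma = X^TX+Q$, which is non-singular if $\Pi$ is proper. One iteration from~$\beta$ consists of two steps.
\begin{enumerate}
\item Independently for each $i$, draw $Z_i$ from $\mathrm{N}(x_i^T\beta,1)$ conditioned on $s_iZ_i>0$.
\item Draw the new state from $\mathrm{N}(\Sigma^{-1}(X^TZ+Qv),\Sigma^{-1})$.
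\end{enumerate}

We use the following elementary properties of $\ell$. It is positive and decreasing, $t_-^2/2 \le \ell(t) \le C(1+t^2)$, and $|\ell'(t)| \le 1+|t|$. Its second derivative is Lipschitz, takes values in $(0,1)$, and tends to~$1$ at $-\infty$ and to~$0$ at $+\infty$; also $t^2\ell''(t) \le C(1+\ell(t))$. In particular, $w(T) := \inf_{t \le T}\ell''(t) > 0$. The variance of $Z_i$ in Step~1 is $1-\ell''(s_ix_i^T\beta)$. Define
\[
H(\beta) = \nabla^2 U(\beta) = Q + \sum_{i=1}^n \ell''(s_ix_i^T\beta)\, x_ix_i^T , \qquad \Gamma(\beta) = I - \Sigma^{-1/2}H(\beta)\Sigma^{-1/2} .
\]
Then $0 \preccurlyeq \Gamma(\beta) \preccurlyeq I$. The quantity $\hat\gamma(\beta) = \lambda_{\max}(\Gamma(\beta))$ is the one so denoted by Q\&H. It is the largest fraction of missing information at~$\beta$.

\subsection{Two-sided bounds for a fixed data set}

Suppose that $\Pi$ is proper. Let $\Lambda = \lambda_{\max}(\Sigma \Cov_\Pi \beta)$, and let $C_P$ be the Poincar\'e constant of the posterior law of $\Sigma^{1/2}\beta$.

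\begin{proposition} \label{pro:fixed}
The following hold for every such data set.
\begin{enumerate}
\item[(i)] $\Lambda \le C_P \le (1-\rho_*)^{-1} \le 1+C_P$.
\item[(ii)] $\lambda_{\max}(\E_\Pi\Gamma) \le 1-1/\Lambda \le \rho_*$.
\item[(iii)] If $\cC$ is closed and convex, and $\Pi(\cC^c) \le \epsilon \le 1/4$, then
\[
1-\rho_* \ge \frac{1-\sup_{\beta \in \cC}\hat\gamma(\beta)}{1+C/\log(1/\epsilon)} \,.
\]
\end{enumerate}
Moreover, $\rho_*$ is also the convergence rate in the Euclidean Wasserstein distance.
\end{proposition}

\begin{proof}
Let $\theta = \Sigma^{1/2}\beta$ and $W = \Sigma^{-1/2}(X^TZ+Qv)$, with $(\beta,Z)$ distributed as in stationarity. Given $Z$, we have $\theta \sim \mathrm{N}(W,I)$. Given $\theta$, the density of $Z$ is proportional to $\exp(\theta^TW-|z|^2/2)$ on an orthant, and $\Cov(W \mid \theta) = \Gamma$. Let $\rho$ be the norm of~$K$ on the mean-zero functions in $L^2(\Pi)$. By \citet{LWK94},
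\[
\rho = \sup_g \frac{\Var \E[g(Z) \mid \theta]}{\Var g(Z)} \,, \qquad 1-\rho = \inf_f \frac{\E \Var(f(\theta) \mid Z)}{\Var f(\theta)} \,.
\]

We first check that $\rho_*=\rho$. The marginal density of $Z$ is at least a constant times $e^{-|z|^2/2}$ on the orthant. Hence the law of $Z$ given $\beta$ has finite $\chi^2$-divergence from that marginal, and so does $K(\beta,\cdot)$ from~$\Pi$. By Cauchy--Schwarz, the total variation and Wasserstein rates are at most~$\rho$. Conversely, suppose that~\eqref{eq:rate} holds with rate~$r$. If $f$ is bounded and supported on a set where $M$ is bounded, then $f_0 = f-\Pi f$ satisfies $\langle f_0,K^mf_0\rangle = O(r^m)$. Such $f_0$ are dense and $K$ is self-adjoint, so $\rho \le r$ \citep[cf.][]{RR97}. Finally, Q\&H show that $\rho_*$ is at most the Wasserstein rate.

The Gaussian Poincar\'e inequality gives $\E\Var(f \mid Z) \le \E|\nabla f|^2$, so $C_P \le (1-\rho)^{-1}$. Linear functions give $\Lambda \le C_P$. The Cram\'er--Rao inequality $\Cov\theta \succcurlyeq (I-\E_\Pi\Gamma)^{-1}$ then yields (ii).

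For the upper bounds, let $g$ be bounded and $f(\theta) = \E[g(Z) \mid \theta]$. Then $\nabla f = \Cov(g,W \mid \theta)$, so $|\nabla f|^2 \le \hat\gamma \Var(g \mid \theta)$. Suppose that $\Var f \le \E[\omega|\nabla f|^2]$ for a weight $\omega \ge 0$ with $\omega\hat\gamma \le D$. Then $\Var f \le D(\Var g - \Var f)$. If this holds for all $g$, then $(1-\rho)^{-1} \le 1+D$. Taking $\omega = C_P$ proves (i). For (iii), let $\gamma = \sup_\cC\hat\gamma<1$ and $\xi = C/\log(1/\epsilon)$. Lemma~\ref{lem:local} provides $\omega = (1_\cC+\xi)/(1-\gamma)$, for which $D = (\gamma+\xi)/(1-\gamma)$ works.
\end{proof}

In these coordinates the chain is a proximal sampler, and bounds closely related to (i) appear in \citet{CCSW22}, \citet{KP23} and \citet{LZ24}. The recent proof of the Kannan--Lov\'asz--Simonovits conjecture \citep{BKL26} states that the Poincar\'e constant of a log-concave measure is at most $C$ times the norm of its covariance matrix. It follows that $\Lambda \le (1-\rho_*)^{-1} \le C\Lambda$ for every data set. We do not use this below.

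With $\cC=\R^p$, part (iii) reads $\rho_* \le \sup_\beta\hat\gamma(\beta)$. This removes the error term $\sigma(2\log p)^{1/2}$ from the corresponding bound of Q\&H, and with it their condition $(D2)$.

\subsection{Convergence complexity analysis}

\subsubsection{Arbitrary designs}

Let $X$, $Q$ and $v$ be deterministic, and let $N \ge n+p+v^TQv$. Our assumptions are as follows.
\begin{enumerate}
\item[$(A1)$] The responses are independent, and $0 \le g_i \le \min\{\Prob(y_i=0),\Prob(y_i=1)\}$ are numbers such that $\cJ := Q+\sum_i g_ix_ix_i^T$ is non-singular.
\item[$(A2)$] For some $h>0$ with $h\log N \le c_0$, we have $x_i^T\cJ^{-1}x_i \le h$ whenever $g_i>0$.
\end{enumerate}
The matrix $\cJ$ measures the information in the prior and in the noisy observations. Condition $(A2)$ says that no single observation carries much of it. An outlying row can be exempted by taking $g_i=0$.

\begin{theorem} \label{thm:main}
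There are universal constants $c_0,c,C>0$ such that, under $(A1)$ and $(A2)$, with probability at least $1-N^{-2}$, the posterior is proper and
\[
\rho_* \le 1-c\,\lambda_{\min}(\Sigma^{-1}\cJ) \,.
\]
If $x_i^T\cJ^{-1}x_i \le h$ for all~$i$, then on the same event, with $\bar\beta$ the posterior mean,
\[
|\rho_* - \hat\gamma(\bar\beta)| \le C\big(\sqrt{h\log N} + 1/\log N\big) \,.
\]
\end{theorem}

Statement $(1)$ of the Introduction is the case $g_i \equiv \delta$, in which $\cJ \succcurlyeq \delta\Sigma$ and the leverages are $x_i^T\Sigma^{-1}x_i$. The second assertion shows that the fraction of missing information, long used as an approximation to the rate \citep{SR99}, is asymptotically exact whenever $N \to \infty$ and $h\log N \to 0$.

The theorem relates to the three regimes of Q\&H as follows. For fixed~$p$, condition on the design, and take $g_i$ maximal for rows of norm below a large constant and zero for the others. The Borel--Cantelli lemma then gives their conclusion without their conditions $(B2)$ and $(B3)$. Taking $g_i \equiv 0$ gives their shrinkage result, up to the constant. In a design with $r$ replicates the leverages are at most $1/r$, so their third result follows when $r \gg \log N$; the theorem shows that replication mattered only through the leverages.

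\begin{remark}
Both orders are optimal. In a one-way layout with $p$ cells, $r = \lfloor \frac12\log_2 p \rfloor$ fair responses per cell and $Q=0$, we have $h=2/r$, so $h\log(n+p)$ is bounded. Yet, with probability tending to one, some cell has constant responses and the posterior is improper. Next, take the correct model with $p=1$, $Q=0$ and true coefficient~$1$, with half of the $x_i$ equal to~$1$ and half equal to $b \ge 1$. As $n \to \infty$, both $\Sigma^{-1}\cJ$ (with maximal $g_i$) and $1-\hat\gamma(\bar\beta)$ have limits of order $b^{-2}$.
\end{remark}

\begin{remark} \label{rem:twoway}
Consider the $q \times q$ two-way layout with linear predictors $\alpha_j+\alpha'_k$, where $\alpha_q=0$, and let $Q=0$. All leverages are below $2/q$, so Theorem~\ref{thm:main} applies for large~$q$. However, at $\alpha=0$ and $\alpha'_k = t s_{1k}$, the curvature in the direction of $\alpha_1$ vanishes as $t \to \infty$. Thus $\sup_\beta\hat\gamma(\beta)=1$ for every response vector, and no argument based on global curvature can succeed.
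\end{remark}

The difficulty in the proof is that the location of the posterior depends on the responses. Call an observation active if $s_ix_i^T\bar\beta \le 2$; the active observations supply the curvature. We show that, when the posterior is well behaved, flipping the responses of inactive observations within a thin group decreases the marginal likelihood. A dimension count turns this into a comparison between the active set and a uniformly random set. Good behavior is then propagated from a very strong prior down to the given one. The proof is in Section~\ref{app:main} of the Appendix.

\subsubsection{Gaussian designs with $p$ proportional to $n$}

Although the logarithm in $(A2)$ is needed in general, for Gaussian designs we can identify the entire range of fast convergence.
\begin{enumerate}
\item[$(B1)$] The pairs $(x_i,y_i)$ are iid with $x_i \sim \mathrm{N}(0,I_p)$ and $\Prob(y_i=1 \mid x_i) = G(x_i^T\beta_*)$, where $G:\R \to (0,1)$ and $\sigma = |\beta_*|$ do not depend on~$n$.
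\item[$(B2)$] As $n \to \infty$, $p/n \to \kappa \in [0,\infty)$, and the deterministic prior satisfies $v^TQv = o(n)$.
\end{enumerate}
A general covariance matrix for $x_i$ reduces to $(B1)$ by a linear change of variables. Let $V$ and $V'$ be standard normal, and let $Y \in \{-1,1\}$ satisfy $\Prob(Y=1 \mid V) = G(\sigma V)$, with $V'$ independent of $(V,Y)$. Put
\[
\kappa_* = \min_{t \in \R} \E(tYV+V')_-^2 \in (0,1/2] \,, \qquad \iota(t) = \frac{\phi(t)^2}{\Phi(t)\Phi(-t)} \,.
\]
The number $\kappa_*$ is the threshold of \citet{CS20}.

\begin{theorem} \label{thm:gauss}
Suppose that $(B1)$ and $(B2)$ hold.
\begin{enumerate}
\item[(i)] If $\kappa<\kappa_*$, there is $\rho<1$, depending only on $(\kappa,\sigma,G)$, such that $\Prob(\rho_* \le \rho) \to 1$.
\item[(ii)] If $\kappa \ge \kappa_*$ and $\|Q\| = o(n)$, then $\rho_* \to 1$ in probability.
\item[(iii)] If $\kappa=0$, $G=\Phi$ and $\|Q\| = o(n)$, then $\rho_* \to 1-\E[V^2\iota(\sigma V)]$ in probability.
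\end{enumerate}
\end{theorem}

Part (ii) includes the critical case $\kappa=\kappa_*$, as well as priors that are proper. When $Q \succcurlyeq cnI$, the shrinkage result of Q\&H applies for every~$\kappa$. So for priors $Q = q_nI$, the rate is bounded away from~$1$ exactly when $\kappa<\kappa_*$ or $\liminf q_n/n>0$. The proof is in Section~\ref{app:gauss} of the Appendix. The curvature estimate in (i) follows an idea used by \citet{SCC19} for the maximum likelihood estimator.

\begin{remark} \label{rem:global}
Let $Q=0$ and $\kappa_*/(1+\kappa_*)<\kappa<\kappa_*$. Choose $\delta<\kappa$ with $\kappa>(1-\delta)\kappa_*$. By fact (F3) in Section~\ref{app:gauss}, with probability tending to one, some $\beta_0$ strictly separates all but $\lceil\delta n\rceil$ observations. Then $H(t\beta_0)$ tends to a singular matrix as $t \to \infty$. The posterior is therefore not strongly log-concave in this range, although (i) holds.
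\end{remark}

\vspace{5mm}
\noindent{\LARGE\bf Appendix}
\appendix

\section{Results Concerning Random Subsets and Normalizing Constants}

We use the matrix Chernoff inequality \citep{Tro12}. Let $M$ be a sum of independent non-negative definite $p \times p$ matrices of norm at most~$h$. If $\E M \succcurlyeq aI$, then $\Prob(\lambda_{\min}(M)<a/2) \le pe^{-a/(8h)}$. If $\E M \preccurlyeq aI$, then $\Prob(\lambda_{\max}(M)>2a) \le pe^{-a/(3h)}$. A deterministic summand of any size is allowed, since it can be split into small pieces.

The subsampling device in the next proof is inspired by cut counting \citep{Kar99}.

\begin{lemma} \label{lem:sample}
Let $Q_0 \succcurlyeq 0$, $|u_i|^2 \le h$ and $\pi_i \in [0,1/2]$ satisfy $Q_0+\sum_{i=1}^n\pi_iu_iu_i^T = I_p$, where $h\log(n+p) \le c$. Let $R$ and $R'$ be random sets of indices such that the pairs $(1_{i \in R},1_{i \in R'})$ are independent, with $\Prob(i \in R)=\pi_i$ and $\Prob(i \in R')=2\pi_i$. With probability at least $1-Ce^{-c/h}$, we have $Q_0+\sum_{j \in R}u_ju_j^T \succcurlyeq I/2$ and, for all $\Delta \in \R^p$,
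\[
\#\{i \in R' : |u_i^T\Delta| \ge 1\} \le C_0 F(\Delta) \,, \qquad F(\Delta) := \Delta^TQ_0\Delta + \sum_{j \in R}\min\{(u_j^T\Delta)^2,1\} \,,
\]
where $C_0$ is a universal constant.
\end{lemma}

\begin{proof}
Write $M(S) = Q_0+\sum_{j \in S}u_ju_j^T$. Let $\mathcal{E}$ be the event that $I/2 \preccurlyeq M(R) \preccurlyeq 2I$ and $M(R') \preccurlyeq 4I$. Then $\Prob(\mathcal{E}^c) \le Ce^{-c/h}$. Given $\Delta$, let $O = \{j \in R : |u_j^T\Delta|>1\}$, so that $|O| \le F(\Delta)$ and $\Delta^TM(R \setminus O)\Delta \le F(\Delta)$.

If $\mathcal{E}$ holds and $F(\Delta)<1/(4h)$, then $M(R \setminus O) \succcurlyeq I/4$. Hence $|\Delta|^2<1/h$, and the count in the lemma is zero. For an integer $k \ge 1/(4h)$, let $\mathcal{E}_k$ be the event that $\mathcal{E}$ holds and some $\Delta$ has $F(\Delta) \le k$ and count at least $54000k$. It suffices to show that $\Prob(\mathcal{E}_k) \le e^{-k}$; we may then take $C_0 = 108000$.

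Form $R_0$ by keeping each element of $R$ independently with probability $1/2$. Let $E$ be the span of the eigenvectors of $M(R_0)$ with eigenvalue below $1/16$, and let $k'=528k$. Let $\mathcal{F}_k$ be the event that $\dim E \le 4kh$ and that, for some $e \in E$, the set $B = \{i : |u_i^Te| \ge 1/2\}$ satisfies
\begin{equation} \label{eq:unbalanced}
|B \cap R| \le k' \quad \text{and} \quad |B \cap R'| \ge 101k' .
\end{equation}
We bound $\Prob(\mathcal{F}_k)$ from both sides.

Fix $(R,R')$ in $\mathcal{E}_k$ and a corresponding $\Delta$. With probability at least $2^{-k}$, $R_0$ avoids~$O$; condition on this. The matrix $\sum_{j \in O}u_ju_j^T$ has at most $4kh$ eigenvalues above $1/4$. On the span of its other eigenvectors, $\E M(R_0) \succcurlyeq M(R \setminus O)/2 \succcurlyeq I/8$. By the Chernoff inequality on that subspace, $\dim E \le 4kh$ with probability at least $1/2$. Write $\Delta = e+\Delta'$ with $e \in E$ and $\Delta' \perp E$. Since $\Delta^TM(R_0)\Delta \le k$, we have $|\Delta'|^2 \le 16k$. Each $j \in B$ has $|u_j^T\Delta| \ge 1/4$ or $|u_j^T\Delta'| \ge 1/4$, so $|B \cap R| \le 16k+32|\Delta'|^2 \le k'$. At most $16|\Delta'|^2 \le 256k$ indices in $R'$ have $|u_i^T\Delta'| \ge 1/2$, so $|B \cap R'| \ge 101k'$. Thus $\Prob(\mathcal{F}_k) \ge 2^{-k-1}\Prob(\mathcal{E}_k)$.

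Now condition on $R_0$ instead, which determines~$E$. If $\dim E \le 4kh$, there are at most $(2n+1)^{4kh} \le e^k$ sets $B$, because $B$ is determined by membership in $2n$ half-spaces of~$E$. The indices $i \notin R_0$ remain independent. Each lies in $R$ with probability at least $\pi_i/2$, and in $R'$ with probability at most $4\pi_i$. Fix $B$, and let $\mu = \sum_{i \in B \setminus R_0}\pi_i$. If $\mu \ge 4k'$, the first inequality in~\eqref{eq:unbalanced} has probability at most $e^{-k'/4}$, by the scalar Chernoff bound. If $\mu<4k'$, then~\eqref{eq:unbalanced} forces $|(B \setminus R_0) \cap R'| \ge 100k'$, while the mean is at most $16k'$; this has probability at most $2^{-100k'}$. Hence $\Prob(\mathcal{F}_k) \le e^{-131k}$, which completes the proof.
\end{proof}

The following inequality is a form of one in \citet{CK15}.

\begin{lemma} \label{lem:PL}
Let $U$ and $\tilde U$ be smooth and strongly convex. Let $\cZ = \int e^{-U}$, $\tilde\cZ = \int e^{-\tilde U}$, $\nu = e^{-U}/\cZ$, and
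\[
\Xi(\theta) = \sup_{\Delta \in \R^p}\big\{U(\theta)+\langle\nabla U(\theta),\Delta\rangle-\tilde U(\theta+\Delta)\big\} .
\]
If $|\Xi(\theta)|/(1+|\theta|^2)$ is bounded, then $\log(\tilde\cZ/\cZ) \le \E_\nu\Xi$.
\end{lemma}

\begin{proof}
Let $\theta = (1-t)\theta_0+t\theta_1$ with $t \in (0,1)$. Bounding $U(\theta_0)$ below by the tangent at~$\theta$ gives $(1-t)U(\theta_0)+t\tilde U(\theta_1) \ge U(\theta)-t\,\Xi(\theta)$. By the Pr\'ekopa--Leindler inequality, $(\tilde\cZ/\cZ)^t \le \E_\nu e^{t\Xi}$. Take logarithms, divide by $t$, and let $t \to 0$, using the Gaussian tails of~$\nu$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{app:main}

\subsection{Set-up}

Fix an integer $d \ge 1+8C_0/w(5)$. At the cost of changing $c_0$ and $C$, we may assume that $N$ is an integer exceeding a large universal constant. The constant $c_0$ is chosen last. We use the coordinates $\theta = \cJ^{1/2}\beta$, and put $u_i = \cJ^{-1/2}x_i$ and $Q_0 = \cJ^{-1/2}Q\cJ^{-1/2}$. Then $Q_0+\sum_ig_iu_iu_i^T=I$. Call $i$ \emph{light} if $|u_i|^2 \le h$. Every $i$ with $g_i>0$ is light, and $h \le 1$.

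Generate the signs as follows. Independently for each $i$, place $i$ in one of the disjoint groups $J_1,\dots,J_d$, with probability $2g_i/d$ for each, and otherwise leave it unassigned. An assigned index receives a fair sign. An unassigned index receives $+1$ with probability $(\Prob(y_i=1)-g_i)/(1-2g_i)$, and $-1$ otherwise. This reproduces the law of $s$. From now on we condition on the groups and on the unassigned signs.

Let $\cP_b$ be the family of sets $S \subseteq J_b$ such that
\begin{align}
Q_0 + d\sum_{j \in S}u_ju_j^T &\succcurlyeq I/2 \,, \label{eq:P1}\\
\#\{i \in J_a : |u_i^T\Delta| \ge 1\} &\le C_0\Big(\frac{\Delta^TQ_0\Delta}{d}+\sum_{j \in S}\min\{(u_j^T\Delta)^2,1\}\Big) \quad \text{for all } a \text{ and } \Delta . \label{eq:P2}
\end{align}
This family is closed under taking supersets within $J_b$. Let $q_b$ be the fraction of the subsets of $J_b$ that are not in $\cP_b$. Apply Lemma~\ref{lem:sample} to the vectors $\sqrt{d}\,u_i$ with $g_i>0$, taking $\pi_i=g_i/d$, $R$ a uniformly random subset of $J_b$, and $R'=J_a$. A union bound over $a$ shows that, on averaging over the groups,
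\begin{equation} \label{eq:qb}
\E q_b \le Cd\,e^{-c/(dh)} \le N^{-9} .
\end{equation}

For $\eta \ge 0$, let $U_{s,\eta}(\theta)$ be the posterior potential plus $\eta|\theta|^2/2$, and let $\cZ(s,\eta) = \int e^{-U_{s,\eta}}$. When this is finite, let $\nu$ be the corresponding probability measure and $\bar\theta$ its mean, and define
\[
\cC_r = \{\theta : |u_i^T(\theta-\bar\theta)| \le r \text{ for all light } i\} \,, \qquad \cA_T = \{i \in J_1 \cup \dots \cup J_d : s_iu_i^T\bar\theta \le T\} \,.
\]
Say that $s$ is \emph{regular at $\eta$} if $\cZ(s,\eta)<\infty$, $\nu(\cC_1) \ge 3/4$, and $\cA_3 \cap J_b \in \cP_b$ for all~$b$. Say that it is \emph{good at $\eta$} if, in addition, $\cA_2 \cap J_b \in \cP_b$ for all~$b$. Note that, by~\eqref{eq:energy},
\begin{equation} \label{eq:EU}
\E_\nu U_{s,\eta} \le n\log 2+v^TQv/2+p \le N .
\end{equation}

\subsection{Consequences of regularity}

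\begin{lemma} \label{lem:regular}
If $s$ is regular at $\eta$, then $\nabla^2U_{s,\eta} \succcurlyeq cI$ on $\cC_1$, $\E_\nu|\theta|^2 \le CN$, and $\nu(\cC_r^c) \le N^{-14}$, where $r = C_1\sqrt{h\log N} \le 1/2$ and $C_1$ is universal.
\end{lemma}

\begin{proof}
Summing~\eqref{eq:P1} over $b$ gives $Q_0+\sum_{j \in \cA_3}u_ju_j^T \succcurlyeq I/2$. On $\cC_1$ we have $s_ju_j^T\theta \le 4$ for $j \in \cA_3$, so $\nabla^2U_{s,\eta} \succcurlyeq w(4)I/2$ there. By Lemma~\ref{lem:local}, $\Cov_\nu\theta \preccurlyeq CI$. Since $t^2 \le 9+2\ell(t)$ for $t \le 3$, Jensen's inequality and~\eqref{eq:EU} give
\[
\tfrac12|\bar\theta|^2 \le \bar\theta^TQ_0\bar\theta+\sum_{j \in \cA_3}(u_j^T\bar\theta)^2 \le C\big(N+U_{s,\eta}(\bar\theta)\big) \le CN .
\]
This proves the first two claims.

By Cauchy--Schwarz, the mean of $\nu_{\cC_1}$ is within distance $C$ of $\bar\theta$. Gaussian concentration for $\nu_{\cC_1}$ and a union bound over light indices give $\nu(\cC_r) \ge (1-N^{-16})\nu(\cC_1)$ when $C_1$ is large. By Pr\'ekopa's theorem, $x \mapsto \log\nu(\cC_x)$ is concave. Hence $\nu(\cC_N) \le (1-N^{-16})^{-2N}\nu(\cC_1)$. Finally, $\nu(\cC_N) \ge 1-Cne^{-cN}$ by the exponential tails of linear functions. The last claim follows from these three inequalities.
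\end{proof}

\begin{lemma} \label{lem:flip}
Let $s$ be regular at $\eta \ge N^{-3}$. Let $\tilde s$ be obtained by flipping the signs in a non-empty set $S \subseteq J_a \setminus \cA_2$. Then $\cZ(\tilde s,\eta)<\cZ(s,\eta)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:PL} to $U_{s,\eta}$ and $U_{\tilde s,\eta}$. Put $t_i = s_iu_i^T\theta$, $\Delta_i = s_iu_i^T\Delta$, and $D(t,x) = \ell(t+x)-\ell(t)-\ell'(t)x \ge 0$. Then $\Xi(\theta)$ is the supremum over $\Delta$ of
\begin{equation} \label{eq:Xi}
\sum_{i \in S}\big[\ell(t_i)+\ell'(t_i)\Delta_i-\ell(-t_i-\Delta_i)\big]-\sum_{j \notin S}D(t_j,\Delta_j)-\frac12\Delta^T(Q_0+\eta I)\Delta \,.
\end{equation}
Taking $\Delta=0$ gives $\Xi \ge -CN(1+|\theta|^2)$. Dropping negative terms gives
\[
\Xi(\theta) \le \sum_{i \in S}\ell(t_i)+\frac{1}{2\eta}\Big(\sum_{i \in S}|\ell'(t_i)|\Big)^2 \le CN^5(1+|\theta|^2) \,.
\]

Now let $\theta \in \cC_1$. For $i \in S$ we have $t_i>1$, so $\ell(t_i)<0.18$ and $|\ell'(t_i)|<0.29$. If $|\Delta_i| \le 1$, then also $\ell(-t_i-\Delta_i) \ge \log 2$. In all cases, the bracket in~\eqref{eq:Xi} is at most $-1/5+2(|\Delta_i|-1/2)_+$. For $j \in \cA_3$ we have $t_j \le 4$, so Taylor's theorem and convexity give
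\[
D(t_j,\Delta_j) \ge \tfrac12 w(5)\min\{\Delta_j^2,|\Delta_j|\} \,.
\]
Apply~\eqref{eq:P2} for the set $\cA_3 \cap J_b$ to the vector $\Delta/x$, integrate over $x \ge 1/2$, and average over $b \ne a$. Since $\int_{1/2}^\infty\min\{z^2/x^2,1\}\,\df x \le 2\min\{z^2,|z|\}$, this yields
\[
2\sum_{i \in J_a}(|\Delta_i|-1/2)_+ \le \frac{4C_0}{d-1}\Big(\Delta^TQ_0\Delta+\sum_{j \in \cA_3 \setminus J_a}\min\{\Delta_j^2,|\Delta_j|\}\Big) .
\]
By the choice of $d$, the right side is absorbed by the last two terms of~\eqref{eq:Xi}. Therefore $\Xi \le -1/5$ on $\cC_1$. By Cauchy--Schwarz, Borell's lemma and Lemma~\ref{lem:regular},
\[
\E_\nu\Xi \le -\tfrac{3}{20}+CN^5 \cdot N \cdot N^{-7}<0 \,. \qedhere
\]
\end{proof}

\subsection{Counting response vectors}

The next lemma is a positive temperature analogue of the bijection between vertices and their sets of outgoing edges in linear complementarity problems \citep{SW78}. Its proof uses the polynomial method in the manner of \citet{SSYZ12}.

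\begin{lemma} \label{lem:count}
For each $\eta \ge N^{-3}$, the conditional probability that $s$ is regular but not good at $\eta$ is at most $\sum_a q_a$.
\end{lemma}

\begin{proof}
Fix $a$ and all signs outside $J_a$, and identify $s$ with a point of $\{-1,1\}^{J_a}$. Let $\mathcal{S}$ be the set of regular $s$ for which $T(s) := \cA_2 \cap J_a \notin \cP_a$. For $s \in \mathcal{S}$, define
\[
\chi_s(z) = \prod_{i \in T(s)}\frac{1+s_iz_i}{2} \,, \qquad z \in \{-1,1\}^{J_a} .
\]
Then $\chi_s(s)=1$. If $z \ne s$ and $\chi_s(z) \ne 0$, then $z$ differs from $s$ only on $J_a \setminus \cA_2$, so $\cZ(z,\eta)<\cZ(s,\eta)$ by Lemma~\ref{lem:flip}. Once $\mathcal{S}$ is sorted by the value of $\cZ$, the matrix $(\chi_s(z))_{s,z \in \mathcal{S}}$ is therefore triangular with unit diagonal. So the functions $\chi_s$ are linearly independent.

No subset of $T(s)$ belongs to $\cP_a$. Hence each $\chi_s$ lies in the span of the monomials $\prod_{i \in T}z_i$ with $T \subseteq J_a$ and $T \notin \cP_a$. There are $q_a2^{|J_a|}$ of these, so $|\mathcal{S}| \le q_a2^{|J_a|}$. The signs in $J_a$ are uniform, and the result follows by summing over~$a$.
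\end{proof}

\subsection{Removing the auxiliary prior}

\begin{lemma} \label{lem:step}
If $s$ is good at $\eta \ge N^{-3}$, then it is regular at $\eta' = \eta-N^{-3}$.
\end{lemma}

\begin{proof}
For $t \in (\eta',\eta]$, let $\nu_t$ and $\bar\theta_t$ be the measure and mean with parameter $t$, and let $m(t) = \E_{\nu_t}|\theta|^2$. Differentiation under the integral and Borell's lemma give
\[
|m'(t)| = \tfrac12\Var_{\nu_t}|\theta|^2 \le Cm(t)^2 , \qquad \Big|\frac{\df}{\df t}\bar\theta_t\Big| \le Cm(t)^{3/2} , \qquad \frac{\df}{\df t}\log\cZ(s,t) = -\frac{m(t)}{2} \,.
\]
Thus $1/m$ is $C$-Lipschitz. Since $m(\eta) \le CN$ by Lemma~\ref{lem:regular}, we get $m \le CN$ on the whole interval. Letting $t \downarrow \eta'$ shows that $\cZ(s,\eta') \le e^{C/N^2}\cZ(s,\eta)<\infty$ and that $|\bar\theta_{\eta'}-\bar\theta_\eta| \le CN^{-3/2} \le 1/2$. Consequently, $\cA_3$ at $\eta'$ contains $\cA_2$ at $\eta$, and $\cC_1$ at $\eta'$ contains $\cC_{1/2}$ at~$\eta$. The latter set has $\nu_{\eta'}$-measure at least $e^{-C/N^2}(1-N^{-14}) \ge 3/4$.
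\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At $\eta=N^2$, \eqref{eq:EU} gives $\E_\nu|\theta|^2 \le 2/N$. Hence $\nu(\cC_1) \ge 3/4$, and $\cA_3$ contains every group. So $s$ is regular at $N^2$ unless $J_b \notin \cP_b$ for some~$b$, in which case $q_b=1$. Now decrease $\eta$ to~$0$ in $N^5$ steps of size $N^{-3}$, applying Lemmas~\ref{lem:count} and~\ref{lem:step} at each step. By~\eqref{eq:qb}, $s$ is regular at $\eta=0$ except with probability at most $(N^5+1)dN^{-9} \le N^{-2}$.

On this event $\nu=\Pi$ is proper. By Lemma~\ref{lem:regular}, $H(\beta) \succcurlyeq c\cJ \succcurlyeq c\lambda_{\min}(\Sigma^{-1}\cJ)\Sigma$ on $\cC_1$. Proposition~\ref{pro:fixed}(iii) gives the first assertion.

Suppose that all indices are light. Since $\ell''$ is Lipschitz and $X^TX \preccurlyeq \Sigma$, we have $\|\Gamma(\beta)-\Gamma(\bar\beta)\| \le Cr$ on $\cC_r$. Parts (ii) and (iii) of Proposition~\ref{pro:fixed}, with $\epsilon=N^{-14}$, give
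\[
\hat\gamma(\bar\beta)-Cr-N^{-14} \le \rho_* \le \hat\gamma(\bar\beta)+Cr+C/\log N . \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:gauss}} \label{app:gauss}

In this section constants may depend on $(\kappa,\sigma,G)$. By rotation, we may take $\beta_*$ along the first coordinate. The matrix $A$ with rows $s_ix_i^T$ then has the form $(b,\mathsf{W})$, where $b$ has iid entries distributed as $YV$, and $\mathsf{W}$ is an independent standard Gaussian matrix.

\subsection{Three facts about the design}

Each of the following holds with probability tending to one.
\begin{enumerate}
\item[(F1)] Let $X'$ consist of the first $p' \le n/2$ columns of $X$. Then $\|X'\| \le 2\sqrt n$, and deleting any $\alpha n$ or fewer rows from $X'$ leaves a matrix with smallest singular value at least $\sqrt n/10$. Here $\alpha>0$ is universal.
\item[(F2)] If $\kappa<\kappa_*$, then $|(A\beta)_-| \ge c\sqrt n\,|\beta|$ for all $\beta$.
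\item[(F3)] Let $A'$ consist of the first $n'$ rows and $p'$ columns of $A$, where $n' \to \infty$ and $\lim p'/n'>\kappa_*$. Then $A'\beta_0$ has strictly positive entries for some unit vector $\beta_0$.
\end{enumerate}

The singular values of a $k \times l$ standard Gaussian matrix with $k \ge l$ lie within $\sqrt l+t$ of $\sqrt k$, except with probability $2e^{-t^2/2}$, and the upper bound also holds for $k<l$ \citep{Ver12}. A union bound over the deleted rows gives (F1).

Facts (F2) and (F3) are versions of the theorem of \citet{CS20}. We derive them from Gordon's inequality in the form of \citet{TOH15}: for compact index sets, continuous $\psi$, and independent standard Gaussian vectors $\xi$ and $\zeta$,
\[
\Prob\Big(\min_a\max_z\{z^T\mathsf{W}a+\psi(a,z)\}<x\Big) \le 2\,\Prob\Big(\min_a\max_z\{|a|\xi^Tz+|z|\zeta^Ta+\psi(a,z)\} \le x\Big) .
\]
We apply it conditionally on $b$.

For (F2), write a unit vector as $\beta=(t,a)$, and treat each sign of $t$ separately. We have $|(A\beta)_-| = \max\{-z^T(tb+\mathsf{W}a) : z \ge 0, |z| \le 1\}$. The comparison problem has value at least
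\[
\min_{t^2+r^2=1,\; r \ge 0}\big\{|(tb-r\xi)_-|-r|\zeta|\big\} .
\]
By the uniform law of large numbers, this quantity divided by $\sqrt n$ converges to the minimum of $(\E(tYV+rV')_-^2)^{1/2}-r\sqrt\kappa$. That expression is positive for $r>0$ because $\kappa<\kappa_*$, and for $r=0$ because $YV$ takes both signs. Continuity and compactness give (F2).

For (F3), restrict to $A'$, and let $t_*$ attain the minimum defining $\kappa_*$. Consider
\[
\min_{z \ge 0,\,|z|=1}\;\max_{|a| \le 1}\; z^T(t_*b+\mathsf{W}a) \,.
\]
Gordon's inequality, applied to $\mathsf{W}^T$, compares this with a quantity that is at least $|\zeta|-|(t_*b+\xi)_-|$, where $\zeta \in \R^{p'-1}$ and $\xi \in \R^{n'}$. After division by $\sqrt{n'}$, the latter has a positive limit. So the displayed value is positive with probability tending to one. The minimax theorem on the simplex then gives $a$ with $t_*b+\mathsf{W}a>0$.

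\subsection{Part (i)}

By (F1), (F2) and $\ell(t) \ge t_-^2/2$, we have $U(\beta) \ge c\beta^T\Sigma\beta-v^TQv/2$. So $\Pi$ is proper, and~\eqref{eq:energy} gives $\E_\Pi\beta^T\Sigma\beta \le C_2n$ for a constant $C_2$. The ellipsoid $\cC = \{\beta^T\Sigma\beta \le 4C_2n\}$ has posterior probability at least $3/4$. For $\beta \in \cC$, at most $\alpha n$ indices have $|x_i^T\beta|>T$, where $T^2 = 4C_2/\alpha$. By (F1),
\[
H(\beta) \succcurlyeq Q+w(T)\,nI/100 \succcurlyeq c\Sigma \,, \qquad \beta \in \cC .
\]
Proposition~\ref{pro:fixed}(iii) completes the proof. \qed

\subsection{Part (ii)}

Fix $L \ge 1$ and a small $\delta>0$. Apply (F3) with $p' = \min\{p,\lfloor\kappa_*n\rfloor\}$ and $n' = \lfloor(1-\delta)n\rfloor$. Choose $\beta_0$ as a function of the first $n'$ observations, pad it with zeros, and put $e = A\beta_0$. For $i>n'$, the $|e_i|$ are independent absolute values of standard normals. Hence $|e_-|^2 \le 2\delta n$ with probability tending to one. We show that, on this event and (F1), the posterior cannot be proper with $\Lambda \le L$ when $n$ is large. Since $\rho_* \ge 1-1/\Lambda$, this suffices.

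Suppose otherwise. Let $t_i = s_ix_i^T\beta$ and $\bar t_i = \E_\Pi t_i$. Then $\E_\Pi U \le Cn$ by~\eqref{eq:energy}, and $\sum_i\Var_\Pi t_i \le L\operatorname{tr}(X\Sigma^{-1}X^T) \le Ln$. By Proposition~\ref{pro:fixed}(ii), $\Sigma \preccurlyeq L\,\E_\Pi H$. Using $\bar t_i^2\ell''(t_i) \le C(1+\ell(t_i))+2(t_i-\bar t_i)^2$, we obtain
\[
\sum_i\bar t_i^2 \le L\Big(\bar\beta^TQ\bar\beta+\sum_i\bar t_i^2\,\E_\Pi\ell''(t_i)\Big) \le C_Ln \,,
\]
where $C_L$ and $c_L$ denote positive constants depending also on $L$, but not on~$\delta$. Thus $\sum_i\E_\Pi t_i^2 \le C_Ln$. Let $f_i = \E_\Pi|\ell'(t_i)|$. It follows that $\sum_if_i^2 \le C_Ln$ and, by Markov's inequality, that $f_i \ge c_L$ for all but $\alpha n/2$ indices. Since $|e|^2 \le 4n$, also $|e_i| \le \sqrt{8/\alpha}$ for all but $\alpha n/2$ indices. By (F1), the sum of $e_i^2$ over the indices with both properties is at least $n/100$. Therefore $\sum_if_i|e_i| \ge c_Ln$.

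On the other hand, $\E_\Pi\nabla U=0$ gives $\sum_if_ie_i = \beta_0^TQ(\bar\beta-v) \le (2\|Q\|\,\E_\Pi U)^{1/2} = o(n)$. So
\[
\sum_if_i|e_i| = \sum_if_ie_i+2\sum_if_i(e_i)_- \le o(n)+C_L\sqrt\delta\,n \,.
\]
This is a contradiction when $\delta$ is small enough in terms of~$L$. \qed

\subsection{Part (iii)}

Let $\mathcal{I} = \E[\iota(x_1^T\beta_*)x_1x_1^T]$ be the Fisher information. Its eigenvalues are $\E[V^2\iota(\sigma V)]$ and, if $p>1$, $\E\iota(\sigma V)$. The function $\log\iota(t)$ is even, and its second derivative is $\ell''(t)+\ell''(-t)-2<0$. So $\iota$ decreases in $|t|$, and Chebyshev's association inequality gives $\lambda_{\min}(\mathcal{I}) = \E[V^2\iota(\sigma V)] =: \lambda$.

The vectors $\ell''(s_ix_i^T\beta_*)^{1/2}x_i$ are iid and sub-Gaussian, with second moment matrix~$\mathcal{I}$. Since $p/n \to 0$ and $\|Q\|=o(n)$, both $\|H(\beta_*)/n-\mathcal{I}\|$ and $\|\Sigma/n-I\|$ tend to zero in probability \citep{Ver12}.

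Fix a small $r>0$, and let $\cC = \{|\beta-\beta_*| \le r\}$. With probability tending to one, $\|X\|^2 \le 2n$, and every submatrix of at most $2rn$ rows has squared norm at most $Crn\log(1/r)$, by a union bound as in (F1). For $\beta \in \cC$, all but $2rn$ indices then have $|x_i^T(\beta-\beta_*)| \le \sqrt r$. As $\ell''$ is bounded and Lipschitz,
\begin{equation} \label{eq:unif}
\sup_{\beta \in \cC}\|H(\beta)/n-\mathcal{I}\| \le C\sqrt r \quad \text{and} \quad \sup_{\beta \in \cC}\|\Gamma(\beta)-(I-\mathcal{I})\| \le C\sqrt r \,.
\end{equation}

The score at $\beta_*$ has expected squared norm at most $np$, and $|Q(\beta_*-v)| = o(n)$. Hence $|\nabla U(\beta_*)| = o(n)$ in probability. By~\eqref{eq:unif} and convexity, $U-U(\beta_*)$ is at least $-o(n)$ on $\cC$, and at least $cnr|\beta-\beta_*|$ outside~$\cC$. So $\Pi$ is proper, and~\eqref{eq:energy} gives $cnr^2\,\Pi(\cC^c) \le p+o(n)$. Thus $\Pi(\cC^c) \to 0$ in probability. Parts (ii) and (iii) of Proposition~\ref{pro:fixed}, together with~\eqref{eq:unif}, show that $|\rho_*-(1-\lambda)| \le C\sqrt r$ with probability tending to one. Since $r$ is arbitrary, the proof is complete. \qed

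\end{document}
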